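\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\inte}{int}
\newcommand{\deferred}{\noindent\textit{\small The proof is given in Appendix~\ref{sec:technical}.}\medskip}

\title{Unfolding critical vertices without spurious persistence pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
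\noindent \emph{Unfolding} replaces a degenerate critical vertex of a piecewise linear function on a $d$-manifold by simple critical vertices, and changes the triangulation only inside its star. The homology of the lower link bounds the number of simple vertices from below, and this bound was known to be attained for $d\le 3$. We prove that it is attained for every $d\ge5$, over any field and with no assumption on the link. The proof reorders the surplus critical points and merges them into homologically regular vertices, which is possible even when classical cancellation is obstructed. For $d=4$, we unfold a vertex of multiplicity $m$ into at most $3m-2$ simple ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

A smooth function on a closed manifold becomes a Morse function after an arbitrarily small perturbation. Piecewise linear (PL) functions behave differently. Their critical points are vertices, classified by the homology of the lower link~\cite{Banchoff,BK,EH}, and the lower link does not change under small perturbations of the values. A monkey saddle is therefore stable, and to remove it one has to change the triangulation.

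For surfaces, Edelsbrunner, Harer and Zomorodian~\cite{EHZ} split a saddle of multiplicity $m$ into $m$ simple saddles. Edelsbrunner, Harer, Natarajan and Pascucci~\cite{EHNP} did the same for $3$-manifolds. This step, called \emph{unfolding}, lets their constructions of Morse--Smale complexes assume that all critical points are simple. Whether a critical vertex can be unfolded by a local change in higher dimensions is one of the open problems listed in the preliminary version of the textbook of Edelsbrunner and Harer~\cite{EHdraft}. We paraphrase that question here; Definition~\ref{def:unfolding} fixes the form that we treat. More recently, Grunert, K\"uhnel and Rote~\cite{GKR} showed that the local theory changes in dimension five, where a vertex can be invisible to homology and still alter the level set.

If the number of new critical vertices does not matter, an unfolding can be extracted from classical PL handle theory~\cite{KL,RS}. The difficulty is the count. Every surplus pair of critical vertices adds a point to the persistence diagram that the original function did not have. Smale's theorem~\cite{Smale} removes the surplus when $d\ge6$, the lower and upper links are simply connected, and their homology has no torsion. A general vertex satisfies none of these conditions, and the obstructions are real. For example, let $d=6$ and let the lower link consist of two points and a wedge of $n$ Moore spaces $M(\ZZ_3,1)$. Over $\ZZ_2$ this vertex has multiplicity two, yet its homology over $\ZZ_3$ forces $2n+2$ handles. We know of no earlier bound in terms of the multiplicity for any $d\ge4$.

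We show that the surplus can be removed without cancelling handles. First we reorder the critical points so that the pairs which cancel over the coefficient field become consecutive. Then we enclose them in a ball and replace the function on that ball by a cone. The apex of the cone has an acyclic lower link, so it is not critical. In the following statement, $\mu_q(v)$ is the $(q-1)$-st reduced Betti number of the lower link of $v$ over an arbitrary fixed field.

\begin{theorem}\label{thm:main}
Let $f$ be a generic PL function on a combinatorial $d$-manifold, and let $v$ be a vertex of multiplicity $m=\sum_q\mu_q(v)\ge2$. For every $\eps>0$, the vertex $v$ has an $\eps$-unfolding with the following number of simple critical vertices.
\begin{enumerate}
\item If $d\ne4$, there are exactly $\mu_q(v)$ of index $q$, for every $q$. This is optimal.
\item If $d=4$, there are at most $m+2\max\{\mu_2(v)-1,\,0\}\le 3m-2$ in total.
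\end{enumerate}
The lower links of these vertices are homotopy equivalent to spheres. The lower links of the other new vertices are acyclic, and all but at most $\max\{d-4,0\}$ of them are contractible.
\end{theorem}

The cases $d\le3$ are those of~\cite{EHZ,EHNP}. The theorem gives an unfolding in every dimension and the exact count in every dimension but one: for $d=4$ we do not know whether $m$ simple vertices always suffice. As consequences, for $d\neq4$ every generic PL function is approximated by PL Morse functions with no additional persistence pairs, and every closed simply connected PL manifold of dimension at least five has a perfect PL Morse function over any given field.

The reordering is Smale's method. The ball is built as in the proof of the cork theorem of Curtis, Freedman, Hsiang and Stong~\cite{CFHS} and Matveyev~\cite{Matveyev}, with the addendum of Bi\v{z}aca and Kirby~\cite{Kirby}. We use their construction in all dimensions and indices, and for cobordisms that are not $h$-cobordisms. Merging critical points that lie in a common ball goes back to Takens~\cite{Takens}, and the induction for $d=4$ follows that of Fox~\cite{Fox}.

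\section{Preliminaries}\label{sec:prelim}

We work in the PL category and follow~\cite{RS}. Manifolds are compact, and may be disconnected or have boundary. A simply connected space is connected. Homology has coefficients in a fixed field $\FF$ unless stated otherwise, and $\tilde\beta_{-1}(\emptyset)=1$. We write $I=[0,1]$. Throughout, $K$ is a combinatorial manifold without boundary, of dimension $d\ge2$.

\begin{definition}[Multiplicity]
A function $f\colon|K|\to\RR$ is \emph{generic} if it is linear on simplices and takes distinct values at the vertices. The \emph{lower link} $\Lk^-(v)$ is the full subcomplex of the link of $v$ spanned by the vertices with values below $f(v)$. We set
\[
\mu_q(v)=\tilde\beta_{q-1}(\Lk^-(v)),\qquad \mu(v)=\sum\nolimits_q\mu_q(v).
\]
The vertex is \emph{regular} if $\mu(v)=0$, \emph{simple of index $q$} if $\mu(v)=\mu_q(v)=1$, and \emph{multiple} otherwise. A \emph{PL Morse function} is a generic function without multiple vertices.
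\end{definition}

This is the homological notion of~\cite{EH}, where $\FF=\ZZ_2$. In~\cite{GKR} the term PL Morse function has a stronger meaning. When the threshold passes $f(v)$, the sublevel set changes, up to homotopy, by attaching a cone over $\Lk^-(v)$. The relative homology of this step has rank $\mu_q(v)$ in degree $q$.

\begin{definition}[Unfolding]\label{def:unfolding}
An \emph{$\eps$-unfolding} of a vertex $v$ is a subdivision $K'$ of $K$ with a generic function $f'$ on $K'$ such that:
\begin{enumerate}
\item outside the open star of $v$ we have $K'=K$ and $f'=f$, and $\|f-f'\|_\infty\le\eps$;
\item every vertex of $K$ other than $v$ keeps the homotopy type of its lower link;
\item every vertex of $K'$ in the open star of $v$ is regular or simple, and the simple ones have values within $\eps$ of $f(v)$.
\end{enumerate}
We call the vertices in (3) \emph{new}. The unfolding is \emph{perfect} if, for every $q$, exactly $\mu_q(v)$ new vertices are simple of index $q$.
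\end{definition}

\begin{observation}\label{obs:lower}
For small $\eps$, every $\eps$-unfolding of $v$ has at least $\mu_q(v)$ new simple vertices of index $q$.
\end{observation}

\begin{proof}
Let $c=f(v)$, and assume that no other vertex of $K$ has its value in $[c-3\eps,c+3\eps]$. Write $f_t=\{f\le t\}$ and $f'_t=\{f'\le t\}$. The composite
\[
H_q(f_{c+\eps},f_{c-3\eps})\to H_q(f'_{c+2\eps},f'_{c-2\eps})\to H_q(f_{c+3\eps},f_{c-\eps})
\]
is an isomorphism of rank $\mu_q(v)$. The rank of the middle group is at most the number of new simple vertices of index $q$.
\end{proof}

We describe unfoldings by decompositions into pieces that are more general than handles.

\begin{definition}[Blocks]
A \emph{cobordism} is a pair $(W,V)$ of a $d$-manifold $W$ and a $(d-1)$-manifold $V\subset\partial W$. Its \emph{upper boundary} $V^+$ is the closure of $\partial W\setminus V$. To attach a \emph{block} is to glue on a $d$-ball $D$ along a $(d-1)$-manifold $A\subset\partial D$, embedded in the interior of the upper boundary. We call $A$ the \emph{attaching region}. A \emph{block decomposition} is a homeomorphism of pairs
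\[
(W,V)\cong(V\times I\cup D_1\cup\dots\cup D_r,\;V\times\{0\}),
\]
where the blocks $D_i$ are attached in order. The upper boundaries of the stages are the \emph{levels}. A \emph{$q$-handle} is a block with $(D,A)=(D^q\times D^{d-q},\,\partial D^q\times D^{d-q})$.
\end{definition}

Gluing a collar $A\times I$ to a codimension-zero piece $A$ of the boundary of a manifold does not change the manifold up to homeomorphism. This has the following consequences.

\begin{observation}\label{obs:collar}
Consecutive blocks may be replaced by any other decomposition of the cobordism that they form. A cobordism $(U,V)$ consists of a single block, with attaching region $A\subset\inte V$, exactly when it has the form
\[
U=(V\setminus\inte A)\times I\;\cup\;D,
\]
where $D$ is a ball that meets the product in $\partial A\times I$ and meets $V$ in $A$. In this case $H_q(U,V)\cong H_q(D,A)\cong\tilde H_{q-1}(A)$.
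\end{observation}

We use the following standard facts of handle theory.

\begin{theorem}[{\cite[Chapters 5 and 6]{RS}, see also \cite{Milnor}}]\label{thm:calculus}
Let $(W,V)$ be a cobordism of dimension $d$.
\begin{enumerate}
\item It has a handle decomposition ordered by index, with handles of equal index attached disjointly. If every component of $W$ meets $V$, we can avoid $0$-handles; if every component also meets $V^+$, we can avoid $d$-handles as well. Read upside down, $q$-handles become $(d-q)$-handles. The handles generate a free chain complex with homology $H_*(W,V;\ZZ)$.
\item A $q$-handle and a $(q+1)$-handle cancel if the attaching sphere of the second meets the belt sphere of the first transversely in one point. Such a pair can be introduced inside any ball of a level, with the $q$-handle attached along an unknotted sphere.
\item If $2\le q\le d-2$ and the level below the $q$-handles is connected, slides of $q$-handles realize every elementary change of basis of the $q$-th chain group. For $q=2$, a slide replaces one attaching circle by its sum with a parallel copy of another, along any chosen band.
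\item Isotopic attaching maps give homeomorphic cobordisms. Homotopic embeddings of a union of circles in the interior of a manifold of dimension at least four are ambient isotopic.
\end{enumerate}
\end{theorem}

\section{From blocks to functions}\label{sec:functions}

Each block should become one vertex whose lower link is the attaching region. The functions that arise naturally from a decomposition are not generic, so we first describe their points without reference to a triangulation.

\begin{definition}[Descending link]
Let $g$ be a PL function on a $d$-manifold, and let $x$ be an interior point with $g(x)=c$. The \emph{descending link} $\Lambda(g,x)$ is the link of $x$ in the polyhedron $\{g\le c\}$. The point is \emph{tame} if $\Lambda(g,x)$ is a $(d-1)$-manifold, possibly empty, whose boundary is the link of $x$ in $\{g=c\}$. It is \emph{ordinary} if, in addition, $\Lambda(g,x)$ is a ball.
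\end{definition}

In other words, $x$ is ordinary if near $x$ the sublevel set is a $d$-manifold bounded by the level set.

\begin{lemma}\label{lem:perturb}
Let $g$ be linear on the simplices of a combinatorial manifold, and let $x$ be an interior point.
\begin{enumerate}
\item If $x$ lies in an open simplex on which $g$ is not constant, then $x$ is ordinary.
\item If $g$ is generic and $x$ is a vertex, then $x$ is tame.
\item Let $x$ be a tame vertex, and let $g'$ be a generic function with $g'(u)<g'(w)$ for all vertices with $g(u)<g(w)$. Then the lower link of $x$ for $g'$ is homotopy equivalent to $\Lambda(g,x)$.
\end{enumerate}
\end{lemma}
\deferred

The next lemma builds the function. The manifold $P$ represents the part of the level set that we do not want to change.

\begin{lemma}\label{lem:height}
Let $(B,N)$ have a block decomposition with attaching regions $A_1,\dots,A_r$, where $r\ge1$. Let $P$ be a $(d-1)$-manifold with $\partial P=\partial N$. Form $W$ by gluing $P\times[a,b]$ to $B$ along a collar $\partial N\times[a,b]$ of $\partial N=\partial N\times\{a\}$ in the upper boundary of $B$. Then the projection of $P\times[a,b]$ extends to a PL function $g\colon W\to[a,b]$ such that:
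\begin{enumerate}
\item $g^{-1}(a)=N\cup P\times\{a\}$, and $g^{-1}(b)$ is the rest of $\partial W$;
\item there are tame interior points $p_1,\dots,p_r$ of $B$ with $\Lambda(g,p_i)\cong A_i$, and all other interior points of $W$ are ordinary.
\end{enumerate}
\end{lemma}
\deferred

We now associate a cobordism with a vertex $v$. Let $c=f(v)$, and let $S$ be the star of $v$ shrunk towards $v$ by the factor $1/2$. Cutting along $\partial S$ turns $K$ into a polytopal complex. Its cells are the simplices outside the open star, the simplices of $S$, and the frusta between the two. Choose $0<\delta\le\eps/3$ so small that $v$ is the only vertex of this complex with value in $[a,b]=[c-\delta,c+\delta]$. The \emph{box} of $v$ is the pair
\[
B=S\cap f^{-1}[a,b],\qquad N=S\cap f^{-1}(a).
\]
The polyhedron $B$ is a cone neighborhood of $v$, so it is a $d$-ball. Radial projection identifies $N$ with $\partial S\cap\{f\le a\}$, which deformation retracts to a copy of $\Lk^-(v)$. Hence
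\begin{equation}\label{eq:box}
\beta_q(B,N)=\tilde\beta_{q-1}(N)=\mu_q(v).
\end{equation}
If $v$ is multiple, then $N$ is neither empty nor all of $\partial B$.

\begin{proposition}\label{prop:realize}
Suppose that the box of a multiple vertex $v$ has a block decomposition with attaching regions $A_1,\dots,A_r$, each of total reduced Betti number at most one. Then $v$ has an $\eps$-unfolding in which $r$ new vertices have lower links homotopy equivalent to $A_1,\dots,A_r$, and all other new vertices have contractible lower links.
\end{proposition}

\begin{proof}
The cells outside the interior of $S$ have no vertex with value in $[a,b]$. Their union therefore meets $f^{-1}[a,b]$ in a product $P\times[a,b]$ on which $f$ is the projection; see \cite[Section~5]{GKR}. This product meets $B$ in the collar $\partial N\times[a,b]=\partial S\cap f^{-1}[a,b]$. Apply Lemma~\ref{lem:height} to $W=f^{-1}[a,b]$, and extend the resulting function $g$ by $f$ outside $W$. Then $g=f$ outside the interior of $B$, and $\|f-g\|_\infty\le2\delta$.

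The functions $f$ and $g$ have the same level sets and sublevel sets at every value outside the open interval $(a,b)$. By Lemmas~\ref{lem:perturb} and~\ref{lem:height}, every point is ordinary for $g$, except possibly the points $p_i$ and the vertices $u\ne v$ of $K$. These exceptions are tame, with $\Lambda(g,p_i)\cong A_i$ and $\Lambda(g,u)=\Lambda(f,u)\simeq\Lk^-(u)$.

Subdivide $S$ so that $g$ is linear on simplices and the $p_i$ are vertices. Extend the subdivision over the frusta in order of dimension, by coning each one from an interior point. This gives a subdivision $K'$ that agrees with $K$ outside the open star of $v$. Perturb the values of $g$ at the new vertices by less than $\delta$, so that the resulting function $f'$ is generic and all strict inequalities between vertex values are kept. Lemma~\ref{lem:perturb}(3) identifies all lower links of $f'$ as claimed.
\end{proof}

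\section{Cancelling the surplus}\label{sec:cancel}

By Proposition~\ref{prop:realize}, it remains to decompose the box. A $q$-handle gives a simple vertex of index $q$, while a block with an acyclic attaching region gives a regular vertex and so does not contribute to the count. For $d\ge5$ we use only that the box is simply connected.

\subsection{Reordering the handles}

We start with the classical trade of $1$-handles for $3$-handles. It needs no assumption on the fundamental groups of the two ends, and it works for $d=5$.

\begin{lemma}\label{lem:trade}
Let $(W,V)$ be a simply connected cobordism of dimension $d\ge5$, with $V$ and $V^+$ nonempty and connected. Then it has a handle decomposition in which all indices lie between $2$ and $d-2$.
\end{lemma}
\deferred

Next we bring the handles that cancel over $\FF$ next to each other.

\begin{proposition}\label{prop:order}
Let $(W,V)$ be a simply connected cobordism of dimension $d\ge5$, with $V$ and $V^+$ nonempty. It has a handle decomposition with disjoint, possibly empty, groups $U_2,\dots,U_{d-3}$ of consecutive handles such that:
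\begin{enumerate}
\item $U_q$ consists of $q$-handles followed by $(q+1)$-handles, and the level between them is simply connected;
\item the cobordism formed by $U_q$ has zero relative homology over $\FF$;
\item for every $q$, exactly $\beta_q(W,V)$ handles of index $q$ lie outside the groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=\tilde\beta_0(V)$ and $s'=\tilde\beta_0(V^+)$. In a decomposition without $0$-handles, there are $s$ handles of index $1$ that join the components of $V$ into a connected level. Attach these first. Apply the same step upside down to the rest, which splits off $s'$ handles of index $d-1$ at the top. Let $W_0$ be the cobordism that remains. Both of its ends are connected. Since $W$ arises from $W_0$ by attaching $(d-1)$-handles on both sides, $W_0$ is simply connected. Decompose it by Lemma~\ref{lem:trade}. All levels of this decomposition are connected, because all indices lie between $2$ and $d-2$.

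The resulting decomposition of $W$ has no handles of index $0$ or $d$. We have
\[
H_1(W,V;\ZZ)\cong\ZZ^{s},\qquad H_{d-1}(W,V;\ZZ)\cong H^1(W,V^+;\ZZ)\cong\ZZ^{s'}.
\]
So the boundary maps in degrees $2$ and $d-1$ vanish, and the chain complex of $W$ is the direct sum of $\ZZ^s$, $\ZZ^{s'}$ and the chain complex of $W_0$.

A finitely generated free chain complex is a direct sum of complexes of the forms $\ZZ$ and $\ZZ\xrightarrow{\,n\,}\ZZ$, with $n\ge1$. By Theorem~\ref{thm:calculus}(3), we can slide the handles of $W_0$ so that they form a basis adapted to such a sum. Call the two handles of a summand $\ZZ\xrightarrow{\,n\,}\ZZ$ a \emph{surplus pair} if $n\ne0$ in $\FF$. The remaining handles span a complex with zero differential over $\FF$, so $\beta_q(W,V)$ of them have index $q$.

Handles of equal index can be attached in any order. Among the $q$-handles, attach first those in a surplus pair with a $(q-1)$-handle, and last those in a surplus pair with a $(q+1)$-handle. The surplus pairs of indices $q$ and $q+1$ now form a consecutive group $U_q$, where $2\le q\le d-3$. Its boundary matrix is diagonal and invertible over $\FF$. This proves (2) and (3).

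The middle level $L$ of $U_q$ separates all handles of index at most $q$ from the others. Thus $W_0$ arises from $L\times I$ by attaching handles of index at least $q+1\ge3$ above, and of index at least $d-q\ge3$ below. Hence $L$ is simply connected.
\end{proof}

\subsection{Enclosing the pairs in a ball}

The handles of a surplus pair need not cancel. Their incidence number may differ from $\pm1$, and the Whitney trick may be unavailable. The next lemma does not remove any intersection points of the belt and attaching spheres. Instead it fills the loops that these points create.

\begin{lemma}\label{lem:engulf}
Let $d\ge5$ and $2\le q\le d-3$. Suppose that $(U,V)$ is built from $q$-handles followed by $(q+1)$-handles, with at least one handle, and that the level $L$ between them is simply connected. Then $(U,V)$ has a decomposition with a single block.
\end{lemma}

\begin{proof}
View $U$ as $L\times[-1,1]$ with handles attached on both sides. Those below have index $d-q$ and are attached along the belt spheres of the $q$-handles. Those above have index $q+1$. All these indices are at least three, so $U$ is simply connected, and hence orientable.

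The two families of attaching spheres have dimensions $d-q-1$ and $q$. These add up to $\dim L$, and both are at most $\dim L-2$. Make the two families transverse in $L$, so that they meet in finitely many points. Join the spheres by arcs to form a connected polyhedron $Z\subset\inte L$, and let $R\subset\inte L$ be a regular neighborhood of $Z$. After shrinking the handles, all attaching regions lie over $\inte R$. For a codimension-zero submanifold $Q$ with $R\subset Q\subset\inte L$, define
\[
D(Q)=Q\times[-1,1]\;\cup\;\text{all the handles}.
\]
Then $U=(L\setminus\inte Q)\times[-1,1]\cup D(Q)$. By Observation~\ref{obs:collar}, it suffices to find $Q$ such that $D(Q)$ is a ball.

\smallskip\noindent\textbf{Step 1: $D(R)$ is a ball with $1$-handles.}
Extend the core of each handle by a cylinder until it reaches $L\times\{0\}$. Collapse the handles to their cores and attaching regions, then collapse $R\times[-1,1]$ vertically, and then collapse $R$ to $Z$. This takes $D(R)$ to the union of the extended cores and the connecting arcs. The extended cores are discs, and they meet each other and the arcs only in finitely many boundary points. Each disc collapses to a tree containing these points. So $D(R)$ collapses to a connected graph. By the regular neighborhood theorem, it is a $d$-ball with $1$-handles attached.

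\smallskip\noindent\textbf{Step 2: adding the $1$-handles of $L$.}
Build $L$ from $R$ by attaching $(d-1)$-dimensional handles in order of index, with no $0$-handles. Let $Q_1$ be the union of $R$ and all the $1$-handles. Then $D(Q_1)$ arises from $D(R)$ by attaching $1$-handles, so it is again an orientable ball with $1$-handles. Let $x_1,\dots,x_k$ be the corresponding free basis of its fundamental group. The handles of $U$ have index at least three, so
\[
\pi_1(Q_1)\cong\pi_1(D(Q_1))=\langle x_1,\dots,x_k\rangle .
\]
The manifold $Q_1$ is a regular neighborhood of a connected polyhedron of codimension at least two in $L$. By general position, $\partial Q_1$ is connected and $\pi_1(\partial Q_1)\to\pi_1(Q_1)$ is onto.

\smallskip\noindent\textbf{Step 3: adding $2$-handles.}
Since $L$ is simply connected, the attaching circles of its $2$-handles normally generate $\pi_1(Q_1)$. Write each $x_i$ as a product of conjugates of these circles and their inverses. Introduce $k$ cancelling pairs of $2$- and $3$-handles in $L$. Slide the $i$-th new $2$-handle over the old ones, once for each factor of $x_i$. By Step~2, the conjugating elements are represented by paths in $\partial Q_1$. As $\dim\partial Q_1\ge3$, these paths can be followed by embedded bands that avoid the attaching regions. After the slides, the $i$-th new $2$-handle is attached along a circle in the conjugacy class of $x_i$. Let $Q$ be the union of $Q_1$ and these $k$ handles.

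\smallskip\noindent\textbf{Step 4: $D(Q)$ is a ball.}
The manifold $D(Q)$ arises from $D(Q_1)$ by attaching $k$ handles of index $2$, along circles that represent $x_1,\dots,x_k$. The boundary of $D(Q_1)$ has the same fundamental group as $D(Q_1)$, and has dimension $d-1\ge4$. By Theorem~\ref{thm:calculus}(4), we can move the circles so that the $i$-th runs once over the $i$-th $1$-handle and over no other. All $1$- and $2$-handles now cancel, and a ball remains.
\end{proof}

Together, the last two results give sharp Morse inequalities over a field.

\begin{theorem}\label{thm:sharp}
Let $(W,V)$ be a simply connected cobordism of dimension $d\ge5$, with $V$ and $V^+$ nonempty. It has a block decomposition that consists of exactly $\beta_q(W,V)$ handles of index $q$, for every $q$, and at most $d-4$ further blocks, whose attaching regions are acyclic over $\FF$.
\end{theorem}

\begin{proof}
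Take the decomposition of Proposition~\ref{prop:order}. By Lemma~\ref{lem:engulf}, each nonempty group $U_q$ can be replaced by one block. The group has zero relative homology, so by Observation~\ref{obs:collar} the attaching region of this block is acyclic.
\end{proof}

\subsection{Low dimensions}

For $d\le4$ we use handles only, and simplify the hypersurface $\partial N$ in the sphere $\partial B$ one surgery at a time. For a $d$-ball $B$ and a $(d-1)$-manifold $N\subset\partial B$, let $h(N)$ be the least number of handles in a handle decomposition of $(B,N)$. If $N$ is a ball, then $h(N)=0$.

\begin{lemma}\label{lem:surgery}
Let $N_0\subset N_1\subset\partial B$, where $N_1$ arises from $N_0$ by attaching one $(d-1)$-dimensional handle. Then $|h(N_1)-h(N_0)|\le1$.
\end{lemma}
\deferred

\begin{proposition}\label{prop:low}
Let $N\subset\partial B$ have nonempty boundary, and let $m=\sum_q\tilde\beta_q(N)$. If $d\le3$, then $h(N)\le m$. If $d=4$, then $h(N)\le m+2\max\{\beta_1(N)-1,\,0\}$.
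\end{proposition}

\begin{proof}
If $d=2$, then $N$ consists of $m+1$ arcs. Remove $m$ of them and apply Lemma~\ref{lem:surgery}.

Let $d\in\{3,4\}$, and let $s$ be the number of components of $\Sigma=\partial N$. They divide the sphere $\partial B$ into $s+1$ regions. If $s\ge2$, some region has two boundary components. Join them by an arc in that region, and transfer a neighborhood of the arc to the other side of $\Sigma$. This \emph{tube move} adds a $1$-handle to $N$ or removes a $(d-2)$-handle from it, and it lowers $s$ by one.

If $d=3$, Alexander duality gives $m=s-1$. After $m$ tube moves, $N$ is a disc, so $h(N)\le m$.

If $d=4$, let $\gamma$ be the sum of the genera of the components of $\Sigma$, and let $p$ be the number of components of positive genus. Alexander duality gives $\beta_1(N)=\gamma$ and $m=(s-1)+\gamma$. We prove by induction on
\[
\Phi=(s-1)+\gamma+2(\gamma-p)\ge0
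\]
that $h(N)\le\Phi$. This suffices, since $p\ge1$ whenever $\gamma\ge1$.

If $\Phi=0$, then $\Sigma$ is a sphere, and $N$ is a ball by Alexander's theorem. If $\gamma=0$ and $s\ge2$, a tube move lowers $\Phi$ by one. Suppose that $\gamma\ge1$. If every component of $\Sigma$ were $\pi_1$-injective in its two adjacent regions, it would be $\pi_1$-injective in $S^3$, which is impossible. By the loop theorem~\cite{Hempel}, some region therefore contains a properly embedded disc whose boundary is essential in $\Sigma$. Compressing along this disc adds a $2$-handle to $N$ or removes a $1$-handle from it.

If the boundary of the disc does not separate its component of $\Sigma$, then $s$ is unchanged, $\gamma$ drops by one, and $\gamma-p$ does not grow. If it does separate, then $\gamma$ is unchanged, while $s$ and $p$ both grow by one. In either case $\Phi$ drops by at least one, and Lemma~\ref{lem:surgery} completes the induction.
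\end{proof}

\section{Final construction and summary}\label{sec:final}

\subsection{Final construction}

We collect the steps in the order in which they are performed.

\medskip\noindent\textbf{Input:} a generic function $f$ on $K$, a multiple vertex $v$, and $\eps>0$.
\begin{enumerate}
\item Cut out the box $(B,N)$ of $v$.
\item If $d\le4$, decompose it into handles by Proposition~\ref{prop:low}. If $d\ge5$, decompose it by Theorem~\ref{thm:sharp}.
\item Replace $f$ on each block by a cone, triangulate, and perturb, as in Proposition~\ref{prop:realize}.
\end{enumerate}
\noindent\textbf{Output:} an $\eps$-unfolding $(K',f')$ of $v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The attaching region of a $q$-handle is homotopy equivalent to $S^{q-1}$, so Step~(3) turns this handle into a simple vertex of index $q$. A block with an acyclic attaching region becomes a regular vertex. All other new vertices have contractible lower links.

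If $d\ge5$, Theorem~\ref{thm:sharp} applies because $B$ is a ball and $\emptyset\ne N\ne\partial B$. By~\eqref{eq:box}, it yields $\mu_q(v)$ handles of index $q$ and at most $d-4$ other blocks. If $d\le3$, there are at most $m$ handles in total. By~\eqref{eq:box} and the Morse inequalities, at least $\mu_q(v)$ of them have index $q$, so equality holds for every $q$. Optimality is Observation~\ref{obs:lower}. If $d=4$, the bound is Proposition~\ref{prop:low}, since $\beta_1(N)=\mu_2(v)\le m$.
\end{proof}

If the integral homology of the lower link has no torsion, then $n=1$ for all summands in the proof of Proposition~\ref{prop:order}. For $d\ge5$, the same unfolding is then perfect over all fields at once.

\subsection{Consequences}

The first consequence explains the title. We consider the persistence diagrams of the sublevel set filtration over $\FF$, without their diagonal points.

\begin{corollary}
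Let $d\ne4$, let $f$ be a generic function on $K$, and let $\eps>0$. There is a PL Morse function $f'$ on a subdivision of $K$, with $\|f-f'\|_\infty\le\eps$, whose persistence diagrams correspond to those of $f$ under a bijection that moves each point by at most $\eps$.
\end{corollary}

\begin{proof}
We may assume that $2\eps$ is smaller than the persistence of every point in the diagrams of $f$. Unfold the multiple vertices one after another, perfectly and with total error at most $\eps$. Each step leaves the multiplicities of the other vertices unchanged, so $f$ and $f'$ have the same total multiplicity.

A vertex $u$ accounts for exactly $\mu(u)$ births and deaths. Hence the diagrams of $f$ and $f'$ have the same total number of finite coordinates. By the stability theorem~\cite{CEH}, the points of the diagrams of $f$ are matched injectively with points of the diagrams of $f'$ at distance at most $\eps$. The count leaves no point of $f'$ unmatched.
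\end{proof}

The second consequence has no smooth counterpart, since torsion forces additional critical points of a smooth Morse function whatever field we choose to count with.

\begin{corollary}
Let $M$ be a closed simply connected PL manifold of dimension $d\ge5$. For every field $\FF$, some combinatorial triangulation of $M$ carries a PL Morse function with exactly $\beta_q(M;\FF)$ critical vertices of index $q$, for every $q$.
\end{corollary}

\begin{proof}
Remove the interiors of two disjoint $d$-balls from $M$, and let $V$ be one boundary sphere of the remaining manifold $W$. Then $W$ is simply connected, and $\beta_q(W,V)$ equals $\beta_q(M)$ for $0<q<d$ and vanishes otherwise. Apply Theorem~\ref{thm:sharp}, and put the two balls back as a $0$-handle and a $d$-handle. This is a block decomposition of $(M,\emptyset)$. Lemma~\ref{lem:height}, with $P=\emptyset$, turns it into a PL function. Triangulate so that this function is linear on simplices and the points $p_i$ are vertices. A small generic perturbation has the required critical vertices by Lemma~\ref{lem:perturb}(3).
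\end{proof}

\subsection{Summary}

Every multiple vertex can be unfolded inside its star into at most $3m-2$ simple vertices, and for $d\ne4$ into exactly $m$. The following questions remain.
\begin{enumerate}
\item Does every vertex of a $4$-manifold have a perfect unfolding? By tube moves, it would suffice to prove $h(N)=\gamma$ whenever $\partial N\subset S^3$ is connected of genus $\gamma$. Our bounds leave $h(N)\in\{2,4\}$ for $\gamma=2$. Lemma~\ref{lem:engulf} does not extend, because homotopic circles in a $3$-manifold need not be isotopic.
\item Our proof does not bound the number of new regular vertices with contractible lower links. For fixed $d$, is there a perfect unfolding whose size is polynomial in the size of the link?
\item Can a perfect unfolding be obtained by vertex splits alone?
\item What is the least number of critical vertices of a PL Morse function on a manifold that is not simply connected?
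\end{enumerate}

\appendix
\section{Technical proofs}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Let $c=g(x)$.

(1) Let $\sigma$ be the simplex that contains $x$ in its interior, and choose a direction in $\sigma$ along which $g$ increases. Every simplex near $x$ has $\sigma$ as a face. Small translations in the chosen direction, in barycentric coordinates, therefore preserve the complex near $x$. They identify a neighborhood of $x$ with the product of a piece of the level set and an interval, so that $g$ becomes the projection. The link of $x$ is then the suspension of its link in the level set. Hence the latter is a sphere, and $\Lambda(g,x)$ is the cone over it.

(2) For a vertex $x$, we have $\Lambda(g,x)=|\Lk(x)|\cap\{g\le c\}$, and the link of $x$ in the level set is $|\Lk(x)|\cap\{g=c\}$. If $g$ is generic, no vertex of $\Lk(x)$ has the value $c$. Apply (1) to the restriction of $g$ to $\Lk(x)$.

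(3) Write $\Lambda=\Lambda(g,x)$, and let $\Lk^-$ be the lower link of $x$ for $g'$. Let $E$ be the full subcomplex of $\Lk(x)$ on the vertices $u$ with $g(u)=c$ and $g'(u)>g'(x)$. By tameness, $|E|\subset\partial\Lambda$. Since $\partial\Lambda$ has a collar, $\Lambda\setminus|E|\simeq\Lambda$.

Consider a point of $\Lambda$ with no barycentric weight on the vertices of $\Lk^-$. It is supported on vertices with $g\ge c$, and since it satisfies $g\le c$, it lies in $|E|$. So every point of $\Lambda\setminus|E|$ has positive weight on $\Lk^-$. Move it along a straight segment to the point obtained by keeping only these weights and normalizing. The segment lies in one simplex, has $g\le c$ at both ends, and avoids $|E|$. This is a deformation retraction of $\Lambda\setminus|E|$ onto $|\Lk^-|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
Let $L_0=N,L_1,\dots,L_r$ be the levels of the decomposition, and choose $a=t_0<t_1<\dots<t_r=b$. Insert a collar before each block. By Observation~\ref{obs:collar}, this presents $(B,N)$ as a stack of slabs
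\[
(L_{i-1}\setminus\inte A_i)\times[t_{i-1},t_i]\;\cup\;D_i ,
\]
where the ball $D_i$ has boundary $A_i\cup(\partial A_i\times[t_{i-1},t_i])\cup A_i'$. Here $A_i$ lies in the bottom of the slab and $A_i'$ lies in its top. The sides of the slabs form a collar $\partial N\times[a,b]$ in the upper boundary of $B$. By uniqueness of collars, we may assume that it is the given one. Thus $W$ is the stack of the manifolds
\[
W_i=\bigl(P\cup(L_{i-1}\setminus\inte A_i)\bigr)\times[t_{i-1},t_i]\;\cup\;D_i .
\]

On the product part of $W_i$, let $g$ be the projection. Set $g=t_{i-1}$ on $A_i$ and $g=t_i$ on $A_i'$. Triangulate the product part and $\partial D_i$ so that $g$ is linear on simplices and every vertex has the value $t_{i-1}$ or $t_i$. Identify $D_i$ with the cone over $\partial D_i$, give the apex $p_i$ the value $(t_{i-1}+t_i)/2$, and extend linearly. The definitions agree where consecutive slabs meet, and (1) holds.

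Every interior point of $W_i$ other than $p_i$ lies in an open simplex on which $g$ is not constant, so it is ordinary by Lemma~\ref{lem:perturb}(1). For $0<i<r$, the set $\{g\le t_i\}=W_1\cup\dots\cup W_i$ is a manifold whose upper boundary is $g^{-1}(t_i)$. So the points of this level are ordinary too. Finally,
\[
\Lambda(g,p_i)=A_i\cup\partial A_i\times[t_{i-1},g(p_i)]\cong A_i ,
\]
and the boundary of this manifold is the link of $p_i$ in its level set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
This is the argument of \cite[Theorem~8.1]{Milnor}. Start with a decomposition ordered by index, with no handles of index $0$ or $d$. Let $L^1$ and $L^2$ be the levels after the $1$-handles and after the $2$-handles. The manifold $W$ arises from $L^2\times I$ by attaching handles of index at least $3$ above, and of index at least $d-2\ge3$ below. So $L^2$ is simply connected.

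Fix a $1$-handle. Since $V$ is connected, there is a circle $C\subset L^1$ that meets the belt sphere of this handle transversely in one point. By general position, $C$ avoids the attaching regions of the $2$-handles, so it also lies in $L^2$. There it is null-homotopic, and since $\dim L^2\ge4$, it is isotopic to a small unknotted circle. We can therefore introduce a cancelling pair of a $2$-handle and a $3$-handle with the $2$-handle attached along $C$. This $2$-handle cancels the chosen $1$-handle. The net effect is to replace a $1$-handle by a $3$-handle, and we repeat until no $1$-handles are left.

The same argument upside down replaces each $(d-1)$-handle by a $(d-3)$-handle. Both $3$ and $d-3$ lie between $2$ and $d-2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surgery}]
Let $N_1=N_0\cup H$, where $H=D^k\times D^{d-1-k}$ is attached along $T=\partial D^k\times D^{d-1-k}$. Write $B=\partial B\times[0,2]\cup B_0$, where $B_0$ is a smaller ball with boundary $\partial B\times\{2\}$.

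First consider
\[
X=N_0\times[0,2]\;\cup\;H\times[1,2]\;\cup\;B_0 .
\]
It arises from $B_0$ by adding a collar over $N_1$ and then a collar over $N_0$. So $(X,N_0\times\{0\})\cong(B,N_0)$. Starting instead from $N_0\times[0,2]$, we obtain $X$ by attaching the $k$-handle $H\times[1,2]$ along $T\times[1,2]$, and then attaching $B_0$ along $N_1\times\{2\}$. Replacing $B_0$ by a minimal handle decomposition of $(B,N_1)$ gives $h(N_0)\le h(N_1)+1$.

Next consider
\[
Y=N_1\times[0,2]\;\cup\;B_0,
\]
for which $(Y,N_1\times\{0\})\cong(B,N_1)$. Starting from $N_1\times[0,1]$, attach the ball $N_0\times[1,2]\cup B_0$ along $N_0\times\{1\}$. This block is a copy of $(B,N_0)$. What remains is $H\times[1,2]$, attached along
\[
H\times\{1,2\}\;\cup\;T\times[1,2]\;=\;\partial(D^k\times[1,2])\times D^{d-1-k},
\]
which is a $(k+1)$-handle. Hence $h(N_1)\le h(N_0)+1$.
\end{proof}

\end{document}
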